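# Front Relaxation: Precursors, Thresholds and Exact Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a reaction-diffusion front reaches its steady state when it invades a meta-stable state or is pushed into an unstable one. We prove that the leading edge is built by an error-function precursor, with a uniform error $O(t^{-3/2})$. We then show that every step-like initial condition relaxes, with nonzero amplitude, according to one law in an explicit discrete list. A step function selects the slowest law. If the two uniform states have different linear growth rates, every law in the list occurs. For the Ginzburg-Landau equation we find three regimes, and the relaxation law proposed by Kessler, Ner and Sander holds at a single parameter value.

## I. Introduction

A front started from localized data needs time to acquire its final shape and velocity, and the way it does so depends on the state it invades. For pulled fronts moving into an unstable state, the approach is algebraic and is known in great detail [1–4]. Two other cases are usually regarded as simpler: invasion of a meta-stable state (MS), and pushed invasion of an unstable state (US-II). For these, Fife and McLeod [5] and Rothe [6] proved exponential convergence, without identifying the rate.

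Kessler, Ner and Sander (KNS) [7] supplied a physical picture. They argued from the linearized equation that an error-function *precursor* runs ahead of the front and lays down its exponential tail. From the rear of this precursor they inferred a velocity correction $t^{-1/2}e^{-\Lambda t}$, where $\Lambda$ is the edge of the continuous stability spectrum. They noted that a discrete mode would dominate if present, but took the Ginzburg-Landau (GL) equation to have none besides translation. Formal matched expansions later gave corrections of similar form [8], with prefactor $t^{-1/2}$ or $t^{-3/2}$ for reactions with a cutoff [9].

The closest rigorous work is that of An, Henderson and Ryzhik (AHR) [10], based on their shape defect function [11] (see [12] for an extension to advection). For a class of pushed fronts, and data steeper than the front, they proved the upper bound $Ct^{-1/2}e^{-\Lambda t}$ at and ahead of the front. They also indicated a lower bound, and an upper bound on the whole line, both up to factors $e^{o(t)}$.

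Our purpose is to find the exact asymptotics, for general MS and US-II reactions and with no steepness or monotonicity assumption on the data. We first prove the precursor formula for the nonlinear equation. We then classify the possible relaxation laws and examine which initial conditions select them. For a step function, the AHR bound turns out to be too large by exactly a factor of order $t$.

We use AHR's shape defect, the classical factorization of Schrödinger operators [13], and scattering theory. The alternative between $t^{-1/2}$ and $t^{-3/2}$ is familiar for linear heat flows [14]. The main difficulty is to exclude a solution for which *all* the relaxation amplitudes vanish. We do this with a sum rule: the amplitudes come from an analytic function whose value at one point is fixed by the tail that the precursor has yet to build. Exact integral relations have been used in a related spirit for pulled fronts [15].

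## II. Development of the Leading Edge: The Precursor

Consider
$$u_t=u_{xx}+f(u),\tag{1}$$
with $f$ smooth on $[0,1]$, $f(0)=f(1)=0$ and $f'(1)<0$. We treat two cases.

- **MS:** $f'(0)<0$, $f$ has one zero in $(0,1)$, and $\int_0^1f\ge0$. Here $c\ge0$ is the unique front speed.
- **US-II:** $f'(0)>0$, $f>0$ on $(0,1)$, and the minimal front speed $c$ exceeds $2\sqrt{f'(0)}$.

The front $U$ decreases from 1 to 0 and solves $U''+cU'+f(U)=0$. Put
$$\kappa_+=\sqrt{c^2/4-f'(0)},\quad \kappa_-=\sqrt{c^2/4-f'(1)},\quad q=\kappa_++\frac c2,\quad p=\kappa_--\frac c2 .$$
Then $U\asymp e^{-qy}$ ahead of the front and $1-U\asymp e^{py}$ behind it.

Define $\eta$ by $-U'=\eta(U)$. In the phase plane, its graph lies on the unstable manifold of $u=1$ and the (strong) stable manifold of $u=0$. Hence $\eta$ is smooth on the closed interval $[0,1]$, and
$$f=\eta\,(c-\eta'),\qquad \eta'(0)=q,\qquad \eta'(1)=-p.\tag{2}$$

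We call an initial condition *step-like* if it is measurable with values in $[0,1]$, equals 1 far to the left, and equals 0 far to the right. For such data, [5,6] give $x_0$ and $\delta>0$ such that
$$|u-U(y)|\le Ce^{-\delta t},\qquad y=x-ct-x_0.\tag{3}$$
From now on we regard $u$ as a function of $(t,y)$, and write $v=u-U$.

In the proofs we restart the clock at $t=1$, which only changes constants. Thus $u$ is smooth up to $t=0$. By comparison with the heat equation, $u$ and its derivatives approach their limits at $y=\pm\infty$ faster than any exponential, locally uniformly in $t$.

We need a localized form of (3). With $g(u)=f(u)/u$, the equation reads $u_t=u_{yy}+cu_y+g(u)u$, where $g(u)\le g(U)+Ce^{-\delta t}$. So $U\exp(C\int_0^te^{-\delta s}ds)$ is a supersolution of this linear equation, and $u\le CU$. In the same way $1-u\le C(1-U)$. Interior estimates for $v$ then give
$$|v|+|v_y|\le C\min\{e^{-\delta t},\ \eta(U(y))\}.\tag{4}$$

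**Theorem 1.** *For every step-like initial condition there are real constants $y_*,t_*$ such that, as $t\to\infty$,*
$$\sup_{y\in\mathbb R}\left|\frac{u(t,y)}{U(y)}-\frac12\,\mathrm{erfc}\!\left(\frac{y-2\kappa_+t-y_*}{2\sqrt{t+t_*}}\right)\right|=O(t^{-3/2}).\tag{5}$$

*Proof.* The ratio $z=u/U$ satisfies
$$z_t=z_{yy}-2\kappa_+z_y+S,\qquad S=2(q+U'/U)z_y+(g(u)-g(U))z .$$
Here $z$ is bounded, $|q+U'/U|\le CU$, and $Uz_y=v_y-vU'/U$. So (4) gives $|S|\le Ce^{-\delta t/2-\sigma|y|}$ for some $\sigma>0$.

Let $Z(t,k)$ be the Fourier transform of $-z_y$ in the variable $y-2\kappa_+t$, and let $\hat S$ be that of $S$ in $y$. Then
$$Z(t,k)=e^{-k^2t}\Big[Z(0,k)-ik\int_0^te^{(k^2+2ik\kappa_+)s}\hat S(s,k)\,ds\Big].$$
For $|k|\le k_0$, with $k_0$ small, the bracket tends to an analytic function $G(k)$. We have $G(0)=1$, and $G(-k)=\overline{G(k)}$ for real $k$. Therefore $G(k)=e^{-iky_*-k^2t_*}+O(k^3)$ with real $y_*,t_*$.

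The transform of the difference in (5) has modulus $|Z-e^{-iky_*-k^2(t+t_*)}|/|k|$. For $|k|\le k_0$ this is at most $Ck^2e^{-k^2t}+Ce^{-\delta t/2}$, which integrates to $O(t^{-3/2})$. For $|k|>k_0$ it is at most
$$Ce^{-k^2t/2}+C\int_0^te^{-k^2(t-s)-\delta s/2}ds,$$
whose integral over this range is exponentially small. Fourier inversion gives (5). ∎

KNS adjusted the origins of space and time to fit their formula to a simulation. Theorem 1 shows that these two adjustments remove the corrections of order $t^{-1/2}$ and $t^{-1}$. However, (5) says nothing about exponentially small terms at fixed $y$, so the relaxation of the front cannot be read off from it.

## III. Approach to the Steady State: The Relaxation Laws

In Schrödinger form, the stability operator is
$$H=-\partial_y^2+c^2/4-f'(U).$$
Its ground state is the translation mode $h_0=e^{cy/2}\eta(U)$, with eigenvalue 0. Its continuum begins at $\Lambda=\min(\kappa_+^2,\kappa_-^2)$. In between lie finitely many simple eigenvalues $\lambda_1<\dots<\lambda_n$, possibly none.

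We call the front *resonant* if $H\chi=\Lambda\chi$ has a bounded nonzero solution. Set $j_0=0$ in that case and $j_0=1$ otherwise. The *relaxation laws*, in order of increasing speed, are
$$e^{-\lambda_1t},\ \dots,\ e^{-\lambda_nt},\qquad t^{-j-1/2}e^{-\Lambda t}\quad(j=j_0,\ j_0+1,\ \dots).\tag{6}$$
For $0<\theta<1$, define $y_\theta$ by $U(y_\theta)=\theta$. Let $X_\theta(t)$ be the laboratory position at which $u=\theta$. By (4), it is unique for large $t$.

**Theorem 2.** *For every step-like initial condition there are a law $r(t)$ in (6), with exponential rate $\Omega$, and a nonzero solution of $H\chi=\Omega\chi$, such that for every $\epsilon>0$*
$$u(t,y)-U(y)=r(t)\,e^{-cy/2}\big[\chi(y)+O(t^{-1}e^{\epsilon|y|})\big].\tag{7}$$
*Moreover,*
$$\dot X_\theta(t)-c=r(t)\big[B(\theta)+O(t^{-1})\big],\qquad B(\theta)=-\Omega\,\frac{\chi(y_\theta)}{h_0(y_\theta)},\tag{8}$$
*and $B$ has only finitely many zeros.*

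The rest of this section proves the theorem. Throughout, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm.

### A. An exact linear equation

The shape defect of [11] is $w=-u_y-\eta(u)$. By (2), $f'\eta-f\eta'=-\eta^2\eta''$, and differentiation gives
$$w_t=w_{yy}+cw_y+\big[f'(u)+\eta''(u)(2\eta(u)+w)\big]w.\tag{9}$$
Let $W=\eta'(U)-c/2$, $A=\partial_y+W$ and $A^*=-\partial_y+W$. Using (2) again, $Ah_0=0$ and $H=A^*A$. The partner operator is
$$K=AA^*=-\partial_y^2+V,\qquad V=W^2+W'=c^2/4-(f'+2\eta\eta'')(U).$$
The potential $V$ tends exponentially to $\kappa_\pm^2$ at $\pm\infty$. The spectrum of $K$ is that of $H$ with 0 removed. The maps $A$ and $A^*$ also exchange bounded solutions at energy $\Lambda$, so resonance can be tested on either operator.

For $\psi=e^{cy/2}w$, equations (4) and (9) give
$$\psi_t=-K\psi+F,\qquad F=\rho\psi,\qquad |\rho(t,y)|\le Ce^{-\delta t}.\tag{10}$$
Substituting $u_y=-\eta(u)-w$ into the equation for $u$ gives
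$$v_t=e^{-cy/2}\big[A^*\psi+(\eta'(u)-\eta'(U))\psi\big].\tag{11}$$
No terms have been dropped in (10) or (11).

### B. Discrete modes

We claim that one of the following holds:

1. $\|\psi-e^{-\lambda_it}\varphi\|\le Ce^{-(\lambda_i+\gamma)t}$ for some $i$, some $\gamma>0$, and a nonzero eigenfunction $\varphi$ of $K$ with eigenvalue $\lambda_i$.
2. $\|\psi\|\le Ce^{-\Lambda t}$.

Suppose $\|\psi\|\le Ce^{-\omega t}$. This is true for $\omega=0$ by the energy estimate. Then $\|F\|\le Ce^{-(\omega+\delta)t}$. Each eigencomponent with $\lambda_i<\omega+\delta$ therefore equals $\alpha_ie^{-\lambda_it}+O(e^{-(\omega+\delta)t})$. By Duhamel's formula, the rest of $\psi$ is $O(te^{-(\omega+\delta)t})$ if $\omega+\delta\le\Lambda$, and $O(e^{-\Lambda t})$ otherwise.

If some $\alpha_i\neq0$, alternative 1 holds. If not, we may replace $\omega$ by $\min(\omega+\delta/2,\Lambda)$. Finitely many repetitions prove the claim.

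In either case $\|\psi\|\le Ce^{-\Omega t}$, with $\Omega=\lambda_i$ or $\Omega=\Lambda$ respectively. We also need a weighted version. Let $m=e^{b_\pm|y|}$ for $\pm y>0$, with $b_\pm\ge0$. Then
$$\|m\psi\|\le C_\omega e^{-\omega t}\quad\text{for all }\ \omega<\min(\Omega,\ \kappa_+^2-b_+^2,\ \kappa_-^2-b_-^2).\tag{12}$$
Indeed, $V-(m'/m)^2\ge\omega$ outside a compact set, so
$$\tfrac12\tfrac{d}{dt}\|m\psi\|^2=-\|(m\psi)_y\|^2-\int\big(V-(m'/m)^2-\rho\big)m^2\psi^2\le(Ce^{-\delta t}-\omega)\|m\psi\|^2+C\|\psi\|^2 .$$
Gronwall's inequality gives (12).

### C. The sum rule

Let $\beta_\pm=\sqrt{\kappa_\pm^2-E}$. The Jost solutions $\phi_\pm$ of $K\phi=E\phi$ are defined by $\phi_\pm\sim e^{-\beta_\pm|y|}$ as $y\to\pm\infty$. Since $V$ converges exponentially, $\phi_\pm$ is analytic in $\beta_\pm$ on a half-plane $\mathrm{Re}\,\beta_\pm>-\sigma_0$ with $\sigma_0>0$. On the opposite half-line, $\phi_\pm$ and its derivative are $O\big((1+|y|)e^{|\mathrm{Re}\,\beta_\mp||y|}\big)$.

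Define the amplitudes
$$\mathcal A_\pm(E)=\lim_{t\to\infty}e^{Et}\!\int\phi_\pm\psi\,dy=\int\phi_\pm\psi(0)\,dy+\int_0^\infty\! e^{Es}\!\int\phi_\pm F(s)\,dy\,ds.\tag{13}$$
The second expression follows from (10).

**Lemma.** *Both amplitudes are analytic near the interval $(-\infty,\Omega)$, and both are positive at $E=0$.*

*Proof.* Fix $E_0<\Omega$. For $\mathcal A_-$, apply (12) with $b_-=0$, with $b_+$ slightly above $\beta_+(E_0)$, and with $\omega=E_0-\delta/2$. For complex $E$ near $E_0$, the function $\phi_-/m$ is bounded in $L^2$. The time integrand in (13) is then $O(e^{-\delta s/4})$, which proves analyticity. For $\mathcal A_+$, exchange the two ends.

At $E=0$, let $M(y)=\int_{-\infty}^yh_0^2$. Since $A^*(M/h_0)=-h_0$, the function $M/h_0$ solves $K\phi=0$. It decays at $-\infty$, so it is a positive multiple of $\phi_-$.

Put $\zeta=v/\eta(U)$. By (4), $\zeta$ is uniformly bounded and tends to 0 at each fixed $y$. At each fixed time, however, $u/U\to0$ ahead of the precursor, so $\zeta(t,+\infty)=-1/q$. Taylor's formula gives
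$$\frac{\psi}{h_0}=\frac{w}{\eta(U)}=-\zeta_y+O\!\left(\frac{v^2}{\eta(U)}\right)=-\zeta_y+O(|v|).$$
Integrating by parts and using dominated convergence, we find
$$\int\frac{M}{h_0}\psi=\frac{\|h_0\|^2}{q}+\int h_0^2\zeta+O\Big(\int|v|\Big)\ \longrightarrow\ \frac{\|h_0\|^2}{q}.\tag{14}$$
Thus $\mathcal A_-(0)>0$. For $\mathcal A_+$, replace $M$ by $\int_y^\infty h_0^2$ and use $\zeta(t,-\infty)=1/p$. The limit is then $\|h_0\|^2/p$. ∎

The limit (14) is the same for all step-like data. Consequently no such initial condition can make either amplitude vanish on an interval.

### D. The continuum

Assume alternative 2, and write $E=\Lambda+k^2$ with $k$ small. At each end where $\kappa_\pm^2=\Lambda$, take $\beta_\pm=ik$. The functions $\phi_\pm(y;k)$ and their Wronskian $\Delta(k)$ are then analytic near $k=0$. For real $k$, complex conjugation acts on them as $k\mapsto-k$.

Let the index set $\mathcal S$ contain $-$ if $\kappa_+^2=\Lambda$, and $+$ if $\kappa_-^2=\Lambda$. We use two standard facts about potentials with limits at both ends [16].

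- For small $k_0$, let $P$ be the spectral projection of $K$ on $[\Lambda,\Lambda+k_0^2]$. Then $e^{-tK}P$ has kernel
$$\frac2\pi\int_0^{k_0}e^{-(\Lambda+k^2)t}\frac{k^2}{|\Delta(k)|^2}\sum_{s\in\mathcal S}\phi_s(y;-k)\phi_s(y';k)\,dk .$$
The sum is real, and hence even in $k$.
- $\Delta(0)=0$ exactly in the resonant case. Also $|\Delta(k)|\ge C^{-1}|k|$ for small real $k$, because the reflection coefficient has modulus at most one. A zero at $k=0$ is therefore simple.

Take $k_0$ small, with $k_0^2<\delta/16$, and define
$$\Psi(t)=e^{-tK}P\psi(0)+\int_0^\infty e^{-(t-s)K}PF(s)\,ds .$$
Integrating (10) backward from $t=\infty$ shows that $P\psi-\Psi$ and the eigencomponents of $\psi$ are $O(e^{-(\Lambda+\delta)t})$. Integrating forward shows that the part of $\psi$ above $\Lambda+k_0^2$ is $O(e^{-(\Lambda+k_0^2)t})$. Hence
$$\|\psi-\Psi\|\le Ce^{-(\Lambda+k_0^2)t}.\tag{15}$$

By (12), $\|e^{b|y|}F\|\le Ce^{-(\Lambda+\delta/2)t}$ for some $b>0$. If $k_0<b/4$, the right side of (13) is therefore analytic in $k$ for $|k|\le2k_0$ and $s\in\mathcal S$. Denote it by $\mathcal A_s[k]$. The kernel formula gives
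$$\Psi=e^{-\Lambda t}\int_0^{k_0}e^{-k^2t}J(y,k)\,dk,\qquad J=\frac{2k^2}{\pi\Delta(k)\Delta(-k)}\sum_{s\in\mathcal S}\mathcal A_s[k]\,\phi_s(y;-k).\tag{16}$$
For $k_0$ small enough, $J$ is even and analytic in $|k|\le2k_0$, with $|J|+|J_y|\le Ce^{\epsilon|y|}$.

The function $J$ is not identically zero. If it were, each $\mathcal A_s[k]$ would vanish identically, since the $\phi_s$ are linearly independent for real $k\neq0$. But $\mathcal A_s[-i\beta]=\mathcal A_s(\Lambda-\beta^2)$ for small $\beta>0$, so this would contradict the Lemma.

Let $k^{2j}J_0(y)$ be the first nonzero Taylor term of $J$. The prefactor in (16) forces $j\ge j_0$. From $(K-\Lambda)J=k^2J$ we get $KJ_0=\Lambda J_0$. Expanding the Gaussian integral gives
$$\Psi=t^{-j-1/2}e^{-\Lambda t}\big[\varphi+O(t^{-1}e^{\epsilon|y|})\big],\qquad\varphi=\tfrac12\Gamma(j+\tfrac12)J_0,$$
and likewise for $\Psi_y$.

### E. Return to the front

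Let $R$ denote $\psi-e^{-\lambda_it}\varphi$ in alternative 1, and $\psi-\Psi$ in alternative 2. In both cases $R_t=-KR+F$. Over a time $\tau\le1$, the heat semigroup maps $L^2$ to bounded $C^1$ functions with norm $O(\tau^{-3/4})$, which is integrable. Thus
$$\|R(t)\|_{C^1}\le C\sup_{t-1\le s\le t}\big(\|R(s)\|+\|F(s)\|\big).$$
In both alternatives we conclude that
$$\psi=r(t)\big[\varphi+O(t^{-1}e^{\epsilon|y|})\big],\qquad K\varphi=\Omega\varphi,\quad\varphi\neq0,\tag{17}$$
together with the differentiated formula.

Set $\chi=-A^*\varphi/\Omega$. Then $H\chi=\Omega\chi$, and $\chi\ne0$ because $A\chi=-\varphi$. By (11),
$$v_t=-\Omega\, r(t)\,e^{-cy/2}\big[\chi+O(t^{-1}e^{\epsilon|y|})\big].$$
Integration from $t$ to $\infty$ gives (7). Evaluating $\dot X_\theta-c=-v_t/u_y$ on the level set gives (8). Finally, $\Omega\le\Lambda$ and the potential converges exponentially, so $\chi$ does not oscillate at either end. It therefore has finitely many zeros. ∎

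## IV. Dependence on the Initial Condition

We begin with the step function, for which the law is decided by $f$ alone.

**Theorem 3.** *Suppose the initial condition is a step function, or is step-like with $w\ge0$ at some positive time. Then $r$ is the first law in (6):*
$$r(t)=\begin{cases}e^{-\lambda_1t}&\text{if } n\ge1,\\ t^{-1/2}e^{-\Lambda t}&\text{if $n=0$ and the front is resonant},\\ t^{-3/2}e^{-\Lambda t}&\text{otherwise.}\end{cases}$$
*There is a level $\theta_*\in(0,1)$ such that $B>0$ for $\theta<\theta_*$ and $B<0$ for $\theta>\theta_*$.*

*Proof.* By (9), the inequality $w\ge0$ persists in time. It holds for a step function, which is the limit as $\nu\to\infty$ of the data $U(\nu x)$, whose defect is $(\nu-1)\eta\ge0$. Also $w\not\equiv0$, since $u$ decays faster than any translate of $U$.

If $n\ge1$, let $\phi>0$ be the ground state of $K$, and put $E=\lambda_1$. If $n=0$, let $\phi=\phi_s(\cdot\,;0)$ with $s\in\mathcal S$, and put $E=\Lambda$. This function is also positive. Indeed, Jost solutions have no zeros at energies below the spectrum, and their limit is a nontrivial nonnegative solution.

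The quantity $I=e^{Et}\int\phi\psi$ is positive and obeys $I'\ge-Ce^{-\delta t}I$. Its limit is therefore positive. For $n\ge1$ this gives alternative 1 with $i=1$. For $n=0$ it gives $\mathcal A_s[0]>0$, so $j=j_0$ in (16). In both cases $\varphi>0$.

Finally, $(\chi/h_0)'=A\chi/h_0=-\varphi/h_0<0$, while $\int\chi h_0=0$. So $\chi/h_0$ decreases through exactly one zero, which gives the stated signs of $B$. ∎

The faster laws cannot be removed from the list.

**Theorem 4.** *Suppose $f'(0)\ne f'(1)$, which always holds in US-II. Then every law in (6) occurs, with either sign of the amplitude, for some smooth nonincreasing step-like initial condition.*

*Proof.* We use local stability with asymptotic phase [17]. If $u_0-U$ is $O(\varepsilon)$ in the $C^1$ norm with weight $1+e^{cy/2}$, and $\varepsilon$ is small, then $|x_0|\le C\varepsilon$ and $|v|+|v_y|\le C\varepsilon e^{-\delta t}$, with uniform $C$ and $\delta$.

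*The initial data.* Here $\mathcal S=\{s\}$, and $\phi_s$ is analytic in $E$ near $\Lambda$. Let $e_1,\dots,e_n$ be the normalized eigenfunctions of $K$. Let $e_{n+1},e_{n+2},\dots$ be the Taylor coefficients of $\phi_s$ at $E=\Lambda$. The latter form a Jordan chain for $K-\Lambda$, so all the $e_i$ are linearly independent.

To obtain the $N$th law, choose $g_1,\dots,g_N\in C_c^\infty$ with $\int e_ig_l=\delta_{il}$ for $i,l\le N$. For $\xi\in\mathbb R^N$ with $|\xi|\le\varepsilon$, solve
$$-u_0'=\eta(u_0)+e^{-cx/2}\sum_l\xi_lg_l,$$
with $u_0=U$ to the left of the supports. To their right, $u_0$ is a translate of $U$ by $O(\varepsilon)$.

Cut off $u_0$ near $x=L$ and $1-u_0$ near $x=-L$, smoothly and monotonically. This changes $e^{cx/2}w$ by $O(e^{-\kappa_\pm L})$ on two unit intervals. Fix a small $b>0$ and take $L=L(\varepsilon)$ large. The data are smooth, so we do not restart the clock. Local stability gives
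$$|\rho|\le C\varepsilon e^{-\delta t},\qquad\Big\|e^{b|y|}\Big(\psi(0)-\sum_l\xi_lg_l\Big)\Big\|\le C\varepsilon^2.\tag{18}$$
The phase $x_0=\lim(X_\theta-ct-y_\theta)$ is a uniform limit of continuous functions of $\xi$. So $\psi(0)$ and $\rho$ depend continuously on $\xi$ in the norms appearing in (18), after decreasing $\delta$.

*An auxiliary solution.* Let $\Omega$ be the rate of the $N$th law. Let $\Pi$ project onto the eigenfunctions of $K$ with eigenvalue below $\Omega$. With $\rho$ held fixed, consider
$$\tilde\psi(t)=e^{-tK}(1-\Pi)\psi(0)+\int_0^te^{-(t-s)K}(1-\Pi)\rho\tilde\psi\,ds-\int_t^\infty e^{-(t-s)K}\Pi\rho\tilde\psi\,ds.$$
By (18), the right side is a contraction in the norm $\sup_te^{\Omega t}\|\cdot\|$. Its fixed point solves (10), has norm $O(\varepsilon)$, and satisfies $\Pi\tilde\psi(0)=O(\varepsilon^2)$. Estimate (12), with $b_\pm=b$, holds for $\tilde\psi$ with a constant $O(\varepsilon)$.

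*Choice of $\xi$.* Define $T(\xi)\in\mathbb R^N$ as follows.

- For $e_i$ in the range of $\Pi$, put $T_i=\int e_i(\psi(0)-\tilde\psi(0))$.
- If $N\le n$, put $T_N=\lim e^{\lambda_Nt}\int e_N\tilde\psi$.
- If $N>n$, let $T_{n+1},\dots,T_N$ be the first Taylor coefficients at $E=\Lambda$ of the amplitude $\mathcal A_s$ of $\tilde\psi$.

For $E$ near $\Lambda$, $\phi_s$ is orthogonal to the eigenfunctions, so $\int\phi_s\tilde\psi(0)=\int\phi_s\psi(0)$. Every time integral involving $\rho\tilde\psi$ is $O(\varepsilon^2)$. By Cauchy's estimates, so are its Taylor coefficients. Hence $T$ is continuous and $T(\xi)=\xi+O(\varepsilon^2)$.

Brouwer's theorem now gives $\xi$ with $T(\xi)=(0,\dots,0,\pm\varepsilon/2)$. For this $\xi$ we have $\psi(0)=\tilde\psi(0)$, and so $\psi=\tilde\psi$. By Section III, the solution follows the $N$th law with the chosen sign. ∎

AHR suggested that $w$ should eventually become nonnegative on compact sets, which would reduce general data to steep data [10, Sec. 2.1]. For pushed fronts, and compact sets moving with the front, this fails. Theorem 4 with $N=1$ gives $\varphi<0$. By (17), $w$ is then eventually *negative* on every such set.

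We can also identify the best exponent in the classical estimate (3). On the whole line, the relaxation of the front competes with the decay of the disturbance it leaves behind.

**Theorem 5.** *Let $c>0$ and $\mu=|f'(1)|$. For every step-like initial condition, the supremum of the exponents $\delta$ for which (3) holds is $\min(\Omega,\mu)$. If $\Omega<\mu$, then $\sup_y|u-U|\asymp r(t)$.*

*Proof.* Equation (7) with $\epsilon<c/2$ gives $\sup_{y\ge-L}|v|\asymp r(t)$ for each $L$. On $y\le-L$, we have $v_t=v_{yy}+cv_y+d(t,y)v$, where $d\le-\mu+\epsilon$ once $L$ and $t$ are large. If $\Omega<\mu$ and $\epsilon$ is small, $Cr(t)$ is a supersolution there. Otherwise $Ce^{-(\mu-\epsilon)t}$ is one, and it dominates the boundary values. This proves the upper bounds.

It remains to exclude (3) with $\mu<\delta<\Omega$. In that case $|w|\le Ce^{-\delta t}$. For $\mu<E<\delta$ we have $\beta_-<c/2$, so $e^{cy/2}\phi_+$ is integrable on $y<0$. Also $\phi_+\in L^2(0,\infty)$. Hence $\int\phi_+\psi=O(e^{-\delta t})$, and $\mathcal A_+$ vanishes on $(\mu,\delta)$. This contradicts the Lemma. ∎

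## V. Propagation into a Meta-stable State: The Cubic Reaction

The GL equation of KNS is $\phi_t=D\phi_{xx}+(1-\phi^2)(\phi+a)$. Set $u=(1+\phi)/2$, and use $2t$ and $x\sqrt{2/D}$ as the new time and space variables. This gives (1) with
$$f(u)=u(1-u)(2u-1+a).$$
The range $0\le a<1$ is MS, and $1<a<2$ is US-II. In both ranges
$$\eta=u(1-u),\qquad c=a,\qquad\Lambda=(1-a/2)^2.$$
With $\tau=\tanh(y/2)=1-2U$, we have $W=\tau-a/2$ and
$$V-\Lambda=(1-\tau)\Big(a-\frac{1+\tau}2\Big).\tag{19}$$
This is a Rosen-Morse potential, whose spectrum is classical [13]. We need only the following, which can be checked by substitution:
$$K\varphi_a=\tfrac34(1-a^2)\varphi_a,\qquad\varphi_a=e^{ay}\,\mathrm{sech}(y/2).$$

For $a<1/2$, the function $\varphi_a$ is positive and square integrable, so $\lambda_1=\frac34(1-a^2)$. For $a=1/2$, it is a bounded positive solution at $\Lambda=9/16$. Then $n=0$ and the front is resonant.

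For $a>1/2$, (19) exceeds its value at $a=1/2$ by $(a-\frac12)(1-\tau)>0$, so again $n=0$. A bounded threshold solution $\phi$ would be a multiple of $\phi_-$, and could be taken positive. We would then have
$$(\varphi_{1/2}\phi'-\varphi_{1/2}'\phi)'=(a-\tfrac12)(1-\tau)\varphi_{1/2}\phi>0.$$
This is impossible, because the Wronskian on the left vanishes at both ends. The front is therefore not resonant.

For a step function and $\theta\ne\theta_*$, Theorem 3 now gives
$$\dot X_\theta-c\sim B(\theta)\times\begin{cases}e^{-3(1-a^2)t/4},&0\le a<\frac12,\\ t^{-1/2}e^{-9t/16},&a=\frac12,\\ t^{-3/2}e^{-(1-a/2)^2t},&\frac12<a<2,\ a\ne1.\end{cases}\tag{20}$$
For $a\le1/2$, we have $A^*\varphi_a=\frac32(\tau-a)\varphi_a$. Thus
$$B(\theta)=C\,(1-a-2\theta)\,\theta^{-(1+a)/2}(1-\theta)^{-(1-a)/2},\qquad C>0.$$
In this range, the velocity correction changes sign exactly at the unstable zero of $f$.

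The KNS law $t^{-1/2}e^{-\Lambda t}$ is thus correct only at $a=1/2$. At $a=0.1$, the value used in their precursor simulation, the exponential rate in our units is $0.7425$ rather than $\Lambda=0.9025$.

## VI. Propagation into an Unstable State: Pushed Fronts

For $1<a<2$, the cubic above is a multiple of $u(1-u)(1+\alpha u)$ with $\alpha=2/(a-1)>2$. The last line of (20) therefore covers the whole US-II range considered by KNS.

The same law holds much more widely. Suppose a US-II reaction satisfies
$$f'+2\eta\eta''\le f'(0)\quad\text{on }[0,1].\tag{21}$$
This inequality underlies the AHR bound. They verify it for the pushed Hadeler-Rothe reactions $f=(u-u^m)(1+\gamma mu^{m-1})$ with $\gamma>1$ and $m\ge2$ [10]. We take $m$ to be an integer, so that $f$ is smooth.

Condition (21) says that $V\ge\Lambda$, so $n=0$. A bounded positive threshold solution would be convex, hence constant. That is impossible because $V\not\equiv\Lambda$. For the data of Theorem 3 we obtain, for every $L$,
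$$\sup_{y\ge-L}|u-U|\asymp t^{-3/2}\exp\!\big[-(c^2/4-f'(0))\,t\big].\tag{22}$$
This improves the AHR bound by a factor $t^{-1}$ and supplies the matching lower bound. Their estimate allows a time-dependent shift of the front. No such shift improves (22), since $\chi$ and the translation mode $h_0$ are linearly independent on every interval.

## VII. Conclusions

We have established the error-function precursor for the full nonlinear equation and found the possible relaxation laws of MS and US-II fronts. The precursor does not by itself fix the law, which depends on the bound states and threshold behavior of the stability operator. Its role is to impose the sum rule (14). This guarantees that every step-like initial condition follows one of the laws (6) with nonzero amplitude.

The overall amplitude depends on the whole nonlinear evolution, and we have not evaluated it in closed form. We have also not treated reactions with a discontinuous cutoff, for which the smoothness of $\eta$ used in (10) fails.
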